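# Two finite-size scales in explosive percolation transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of explosive percolation suggest that a single sample crosses its transition in a time much shorter than the spread of the transition point between samples. This picture has rested on data collapse and assumed scaling forms. Here, we prove it for the rule of da Costa *et al.* with any number $m\ge2$ of choices, including the standard case $m=2$. A sample of $N$ vertices crosses the transition in $O(N^{1/2-\eta})$ steps, with $\eta>0$, whereas the crossing step is spread over at least order $N^{1/2}$ steps. The order parameter is therefore bimodal. For $m\ge3$ the width exponent of the ensemble is exactly $1/2$, and for $m=2$ it lies between $3/7$ and $1/2$. The maximal slope of the mean order parameter diverges with an exponent between $1/3$ and $1/2$. The upper bounds $1/2$ hold for every size rule, including the product rule.

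---

Explosive percolation was introduced by Achlioptas, D'Souza and Spencer [1], who let random edges compete so that large clusters are slow to form. Many clusters of comparable size then accumulate and merge within a short time [2]. The percolation transition (PT) was at first thought to be discontinuous. Da Costa *et al.* [3] introduced a variant, the minimum rule, whose rate equations indicated a continuous PT with a very small exponent $\beta$. It has since become the standard analytical model of the subject. Riordan and Warnke [4] proved continuity for all such rules. Their quantitative estimates are doubly logarithmic in the system size, however, and do not explain the power laws seen in finite systems.

A finite-size scaling (FSS) theory for the product rule was proposed by Cho *et al.* [5]. They found numerically that the mean order parameter obeys
$$\frac{dG_N}{dt}\Big|_{t_c}\sim N^{\theta},\qquad G_N(t)=N^{-\beta/\bar\nu}f\big((t-t_d(N))N^{1/\bar\nu}\big),\tag{1}$$
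where $t_d(N)$ is a triggering time and $\theta\approx1/\bar\nu\approx0.48$. They took the diverging slope as a sign of discontinuity. Later simulations showed a double-peaked order parameter [6,7], and Grassberger *et al.* [6] conjectured that $1/\bar\nu=1/2$. Fan *et al.* [8] and Li, Wang and Deng [9] measured two different window exponents, and Ref. [9] attributed the anomalies to a narrow critical window whose position fluctuates by $N^{-1/2}$. These findings are numerical, and the known exponent relations assume a scaling form [3,10]. Rigorous FSS is available for bounded-size rules [11], but these behave like the Erdős–Rényi (ER) model, with a single window of $N^{2/3}$ steps. In this Letter, we prove the separation of the two scales for the minimum rule, without any scaling hypothesis.

We start from $N$ isolated vertices and add one edge per step. After $n$ steps the time is $t=n/N$. In a *size rule*, $\ell$ vertices are drawn independently and uniformly at each step, and two of them are joined. The choice depends only on the $\ell$ cluster sizes, with ties broken at random. The product rule is a size rule with $\ell=4$. In the *minimum rule*, two groups of $m\ge2$ vertices are drawn, and each group supplies its vertex in the smallest cluster.

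Let $L_1\ge L_2$ be the two largest cluster sizes, and let $G_N(t)=\langle L_1\rangle/N$, where $\langle\cdot\rangle$ is the ensemble average. The slope of $G_N$ means $N[G_N(t+1/N)-G_N(t)]$. The letters $c$ and $C$ denote positive constants independent of $N$. For the minimum rule we put $a=2/15$ if $m=2$ and $a=1/(5m-1)$ if $m\ge3$, and define
$$\sigma=1-(2m-1)a,\qquad \beta_0=\frac a\sigma,\qquad \frac1\omega=\frac1\sigma+(m+1)\beta_0 .\tag{2}$$
Thus $(\beta_0,\omega)=(2/9,\,3/7)$ for $m=2$, and $(\beta_0,\omega)=(1/(3m),\,1/2)$ for $m\ge3$. Our results are the following.

**(I)** *Take any size rule and fix $0<t_1<t_0$. If an observable $F\in[0,1]$ depends only on the numbers of clusters of sizes $3,4,\dots$, then*
$$|\langle F\rangle_{n+1}-\langle F\rangle_n|\le CN^{-1/2}\qquad(t_1N\le n\le t_0N).\tag{3}$$
*In this range the slope of $G_N$ is at most $CN^{1/2}$, and $L_1$ first reaches a given level $\ge3$ at a given step with probability at most $CN^{-1/2}$.*

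**(II)** *For the minimum rule with any $m\ge2$, there are $d_-<d_+<1$ and $\eta>0$ with the following properties. Call a configuration subcritical if $L_1\le N^{d_-}$, supercritical if $L_1\ge N^{d_+}$ and $L_2<N^{-\eta}L_1$, and critical otherwise. Outside an event of probability $O(N^{-\eta})$, the mean number of critical steps in a run is $O(N^{1/2-\eta})$. At every prescribed time $t\le t_0$, the system is critical with probability $O(N^{-\eta/2})$. At a suitable prescribed time, it is subcritical or supercritical with probability $1/2+o(1)$ each. For $m=2$ one may take $d_-=0.872$, $d_+=0.885$ and $\eta=0.01$.*

**(III)** *For the minimum rule, let $t_N$ be the first time at which $L_1\ge N^{d_+}$, and let $t_c$ be the threshold of the infinite system. For every $\omega'<\omega$, we have $|t_N-t_c|\le N^{-\omega'}$ with probability tending to one. The maximal slope of $G_N$ near $t_c$ is at least $N^{\omega(1-\beta_0)-o(1)}$.*

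By (I) and (III), the spread of $t_N$ is $N^{-1/2+o(1)}$ for every $m\ge3$. The exponent of the maximal slope lies in $[1/3,1/2]$ for $m=2$, and in $[1/2-1/(6m),1/2]$ for $m\ge3$. Along the way we also obtain $\beta\le\beta_0$.

We first prove (I). Bounding a finite-size exponent by a change of measure is an idea of Chayes *et al.* [12]. Here the number of edges is fixed, and we show instead that one extra step can be hidden among the mergers of isolated vertices. The state $x$ is the list of the numbers $N_s$ of clusters of size $s$. The outcome of a step is the pair of sizes merged, or "none". Let $x'$ be the state obtained from $x$ by joining two isolated vertices. We may assume $t_1\le1/2$.

In one step, the mean change of $N_1$ is at least $-\ell N_1/N$. That of $N_2$ is at least $(N_1/N)^\ell(1-1/N_1)-2\ell N_2/N$. Both changes are bounded, so Azuma's inequality bounds their martingale parts by $N^{2/3}$, except with probability $e^{-cN^{1/3}}$. Solving the two linear inequalities gives $N_1,N_2\ge cN$ for $t_1/4\le t\le t_0$. We call such states good.

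The probability of each outcome is a sum, with nonnegative coefficients, of products of $\ell$ factors $sN_s/N$, possibly multiplied by some $1/N_s$ or $1-1/N_s$. For good $x$, it therefore changes by a factor $1+O(1/N)$ when $x$ is replaced by $x'$. The relative entropy is $O(N^{-2})$ per step, and $O(N^{-1})$ for the whole run, stopped when it ceases to be good. By Pinsker's inequality, the runs from $x$ and $x'$ can be coupled to have identical outcomes while the former is good, except with probability $O(N^{-1/2})$. They then have the same value of $F$.

Now choose $u$ uniformly among the integers in $[t_1N/4,t_1N/2]$, and force step $u+1$ to join two isolated vertices. By the coupling, the mean of $F$ after $n+1$ steps of this modified process is $\langle F\rangle_n+O(N^{-1/2})$. For a given $u$, the modified process has density $I_u/\pi_u$ with respect to the original one. Here $I_u$ indicates that step $u+1$ joins two isolated vertices, and $\pi_u$ is its conditional probability. Since $N_1\ge N/2$ at that step, $\pi_u\ge2^{-\ell-1}$. The variables $I_u/\pi_u-1$ are thus bounded martingale differences, and their average over $u$ has root mean square $O(N^{-1/2})$. Hence the same mean also equals $\langle F\rangle_{n+1}+O(N^{-1/2})$. This proves (3). The other claims follow with $F=\max(L_1,2)/N$ and with $F$ the indicator that $L_1$ has reached the level.

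From now on we consider the minimum rule. In a given configuration, let $X$ be the size of the cluster of a uniform vertex, and let $U$ be the minimum of $m$ independent copies of $X$. We write $\mathsf E$ for averages over these variables, and $M_2=\mathsf EX$. For $t\le t_1=1/(2\ell^2)$ we have $\langle M_2\rangle\le2$. Indeed, even if all drawn vertices were joined, the mean number of paths from a vertex through $j$ distinct steps would be at most $(\ell^2t)^j$. We also use the powder-keg argument of Refs. [2,4] in the following form.

**(A)** *If a fraction $\alpha$ of the vertices lies in clusters larger than $k>0$, then the mean number of further steps until $L_1\ge\alpha N/(2m^2)$ is at most $2N/(k\alpha^{2m-1})$.*

Until that moment, each step has probability at least $\alpha^{2m}/2$ that all $2m$ vertices fall in this set and that the two groups share no cluster. Such a step reduces the number of clusters meeting the set, which is initially at most $\alpha N/k$. This proves (A).

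The difficulty is to show that the keg is large enough. If clusters of size $k$ hold a fraction $k^{-a}$ of the vertices, then $k$ can grow to $N^{1/(1+a)}$. At that size (A) gives fewer than $N^{1/2}$ steps only if $a<1/(4m-1)$. Our values of $a$ satisfy this condition, and the next inequality allows us to reach them. For a constant $\gamma$, define
$$\begin{aligned}\phi(x)&=1-e^{-x},\qquad g(x)=1-\frac{\phi(x)}x-\frac{\gamma x}2,\\ r(x)&=xg'-ag=(1+a)\frac{\phi(x)}x-e^{-x}-a-dx,\end{aligned}\tag{4}$$
where $d=(1-a)\gamma/2$.

**(B)** *There are constants $0<\gamma<\rho^2<1$, with $\rho>0$, for which the following holds. Let $x_1,\dots,x_m$ be independent copies of a bounded positive variable with $\mathsf Er(x_1)=0$, and let $x_*=\min_ix_i$. Then $\mathsf E\phi(x_*)\ge\rho\,\mathsf Ex_*$.*

To prove (B), take $\rho$ slightly below $\rho_0=2a/(1+3a)$, put $A=(1+a)\rho$, and fix $\gamma$ by $d=\rho(A-a)$. The condition $\rho<\rho_0$ is equivalent to $\gamma<\rho^2$. We have
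$$\frac r\phi=(1+a)\Lambda-a-d\hat x,\qquad \Lambda=\frac1x-\frac1{e^x-1},\qquad \hat x=\frac x\phi .$$
The function $\Lambda$ is decreasing and convex, since $1-2\Lambda$ is the Langevin function of $x/2$. The function $\hat x$ is increasing and convex. Therefore $r/\phi$ is a decreasing convex function of $\hat x$. It follows that $r$ has a single positive zero $x_0$, is positive below $x_0$, and is negative and decreasing above it.

Let $\psi=\phi-\rho x$, let $\mu=(1-\rho)/[(1-a)/2-d]$, and let $b$ be the upper bound on $r$ specified below. We claim that
$$\psi\ge\mu r\quad(x\le x_0),\qquad \psi\ge\mu b\,[1-(1-r/b)^m]\quad(x>x_0).\tag{5}$$
Define $(y_i,z_i)=(r(x_i)/b,\,0)$ if $x_i\le x_0$, and $(y_i,z_i)=(1,\,1-r(x_i)/b)$ otherwise. Then (5) implies
$$\psi(x_*)\ge\mu b\Big(\prod_iy_i-\prod_iz_i\Big).$$
For $x_*\le x_0$ this holds because all $y_i$ lie in $[0,1]$ and some $z_i$ vanishes. For $x_*>x_0$ it holds because $r$ decreases. Now $y_i-z_i=r(x_i)/b$ has mean zero, so by independence the two products have equal means. Thus (B) follows from (5).

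To verify (5), put $v=\rho x$. Then
$$\begin{aligned}-\psi&=v-1+e^{-x},\\ -r&=(v-1)\Big(A-a+\frac Av\Big)+e^{-x}\Big(1+\frac{1+a}x\Big).\end{aligned}\tag{6}$$
For $v\le1/2$ we have $\psi\ge0$, by concavity and $\rho<1/5$. For $1/2\le v\le1$ we have $\psi\ge r$, because $3A-a<1$. Since $r<0$ at $v=1$, it follows that $\psi(x_0)\ge0$. After division by $\phi$, the first inequality in (5) compares a linear function of $\hat x$ with a convex one. It holds at $x_0$, and it is an equality as $x\to0$, so it holds in between.

For $x_0<x\le1/\rho$, the second inequality follows from $\psi\ge r\ge m\mu r$, as $\mu>1$. For $v=1+w>1$, we insert (6) and keep three terms of the binomial expansion. It then suffices that
$$s+b_2s^2w+b_3s^3w^2\ge1,\qquad s=\frac{s_0+s_1w}{1+w},\tag{7}$$
where
$$s_0=m\mu(2A-a),\quad s_1=m\mu(A-a),\quad b_2=\frac{m-1}{2m\mu b},\quad b_3=\frac{(m-1)(m-2)}{6m^2\mu^2b^2}.$$
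At $\rho=\rho_0$ we have $\mu=2/[(1-a)(1+\rho_0)]\in(1,2)$, $s_1=2ma/(1+5a)$ and $s_0=s_1(3+a)/(1-a)$. For $m\ge3$, both $s_0$ and $s_1$ increase with $m$. The table lists our choice of $b$ and the resulting strict lower bounds on the coefficients, except that $b_3=0$ exactly for $m=2$. The bounds remain valid for $\rho$ slightly below $\rho_0$.

| $m$ | $b$ | $s_0$ | $s_1$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|
| $2$ | $0.21$ | $1.15$ | $0.319$ | $0.61$ | $0$ |
| $3$ | $0.26$ | $1.04$ | $0.315$ | $0.66$ | $0.14$ |
| $\ge4$ | $1/3$ | $1.07$ | $0.333$ | $0.56$ | $0.14$ |

With these entries, $(1+w)^3$ times the difference of the two sides of (7) is at least, respectively,
$$\begin{gathered}(1+w)(0.15+0.27w-0.24w^2+0.06w^3),\\ 0.04+0.10w-0.03w^2-0.05w^3+0.10w^4,\\ 0.07+0.11w-0.06w^2-0.05w^3+0.11w^4 .\end{gathered}$$
The first is positive because $0.24^2<4(0.27)(0.06)$. The other two are positive because $w+w^4\ge w^2+w^3$.

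It remains to check that $r\le b$. We always have $r\le\phi/x-e^{-x}$. At the maximum of this function, $e^x=1+x+x^2$ and its value is $x/(1+x+x^2)\le1/3$. For $m=2$ and $3$, note that $r'<0$ for $x\ge2$, where $e^x>1+x+x^2$. On $[0,2]$ the function $r$ is concave, since
$$e^xr''=(1+a)\int_0^1u^2e^{(1-u)x}du-1\le\frac{17}{60}(e^2-5)-1<0.$$
Take $\rho=\rho_0$. For $m=2$ we have $r(4/3)<0.2081$ and $0<r'(4/3)<0.0025$. For $m=3$ we have $r(3/2)<0.251$ and $0<r'(3/2)<0.007$. The tangent lines give $\max r<b$ in both cases, and this persists for nearby $\rho$. The proof of (B) is complete.

We now turn (B) into a statement about a single run. Let $T_K$ be the first step at which $M_2>K^{1-a}$.

**(C)** *Let $1\le K^{1+a}\le cN$. Except with probability $CK^{1+a}/N$, at step $T_K$ there is a $k>0$ such that the fraction $\alpha$ of vertices in clusters larger than $k$ satisfies $\alpha\ge cK^{-a}$ and $k\alpha^{2m-1}\ge cK^\sigma$.*

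In Ref. [5] the keg was measured by a ratio of moments. We use instead
$$\Phi=\max_{\kappa>0}\ \kappa^a\,\mathsf Eg(X/\kappa).\tag{8}$$
The bounded part of $g$ counts the vertices in clusters larger than about $\kappa$, and the linear part prevents $\kappa$ from lagging behind the largest clusters. The expression in (8) tends to $-\infty$ as $\kappa\to0$ and to $0^+$ as $\kappa\to\infty$. The maximum is therefore positive and attained, and its initial value $\Phi_0$ does not depend on $N$. Below, $\kappa$ denotes a maximizer, so that $\mathsf Er(X/\kappa)=0$.

Let $u(x)$ be the fraction of vertices with $X\ge\kappa x$. Put
$$M=\frac{M_2}\kappa=\int_0^\infty u\,dx,\qquad W=\mathsf E\phi(U/\kappa)=\int_0^\infty u^me^{-x}dx,$$
and $R=\Phi\kappa^{-a}+\gamma M/2$. By (4), $R$ is the mean of $1-\phi(x)/x$ at $x=X/\kappa$. This function is at most $\min(x/2,\phi)$, so by Jensen's inequality
$$R\le M/2,\qquad R\le\int_0^\infty ue^{-x}dx\le W^{1/m}.\tag{9}$$
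In particular, $\kappa^{1-a}\le M_2/(2\Phi)$ and $M\le CW^{1/m}$. Using $u\le M/x$ for $x\ge1$ and $u^m\phi\le W$ for $x\le1$, we obtain
$$x\,u(x)^{m-1}\le CW^{1-1/m}.\tag{10}$$
Hence $\mathsf E(U/\kappa)^2=2\int xu^mdx\le CW$. Moreover, a group selects a given cluster of size $\kappa x_i$ with probability
$$q_i\le m\frac{\kappa x_i}N\,u(x_i)^{m-1}\le C\frac\kappa NW^{1-1/m}.$$

Keeping $\kappa$ fixed for one step gives a lower bound on the change of $\Phi$. If the selected clusters are $i\ne j$, this bound is
$$\xi=\frac{\kappa^{1+a}}N\big[\phi(x_i)\phi(x_j)-\gamma x_ix_j\big],\tag{11}$$
and $\xi=0$ if $i=j$. By (B), the conditional mean of $N\xi/\kappa^{1+a}$ is at least
$$(1-\gamma/\rho^2)W^2-\sum_iq_i^2\phi(x_i)^2.$$
The sum is at most $C(\kappa/N)W^{2-1/m}$, which by (9) is at most $CW^2\kappa^{1+a}/(N\Phi)$.

Before $T_K$, and as long as $\Phi\ge\Phi_0/2$, we have $\kappa\le CK$. The conditional mean of $\xi$ is then at least $c\kappa^{1+a}W^2/N$. The bracket in (11) has modulus at most $x_ix_j$, so the conditional variance of $\xi$ is at most $C(\kappa^{1+a}W/N)^2$. This is at most $CK^{1+a}/N$ times the mean.

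The Dubins–Savage inequality [13] states that a martingale started at zero ever exceeds $p$ plus $p'$ times the sum of its conditional variances with probability at most $1/(1+pp')$. We apply it to the centered sums of $-\xi$, with $p=\Phi_0/2$ and $p'=cN/K^{1+a}$. It follows that $\Phi\ge\Phi_0/2$ up to and including step $T_K$, except with probability $CK^{1+a}/N$.

One merger at most doubles $M_2$, so $\kappa\le CK$ still holds at $T_K$. From $R\ge\gamma M/2$ we then get $\kappa R\ge cK^{1-a}$ and $R\ge cK^{-a}$. Since $\int_0^\infty\max(1,x^{-1/2})e^{-x}dx<3$ and $u$ is nonincreasing, (9) shows that $u(x)\ge R/(3\sqrt x)$ for some $x\le1$. The choice $k=\kappa x/2$ proves (C).

We can now prove (II). Because $a<1/(4m-1)$, we may choose $z$ with $1/(2\sigma)<z<1/(1+a)$, and then $d_\pm$ with
$$\frac{1+z(1-a)}2<d_-<d_+<1-za,\qquad 1-d_+<\frac1{4m}.$$
Take $\eta$ so small that
$$z(1+a)\le1-\eta,\qquad z\sigma\ge\tfrac12+\eta,\qquad 2m(1-d_+)+(m+1)\eta\le\tfrac12-\eta.$$
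For $m=2$, the values in (II) satisfy these conditions with $z=6/7$.

Put $K=N^z$. Before $T_K$ we have $L_1^2\le NM_2\le NK^{1-a}$, so the system is subcritical. By (A) and (C), outside an event of probability $O(N^{-\eta})$, the mean number of further steps until $L_1\ge N^{d_+}$ is at most $CNK^{-\sigma}\le CN^{1/2-\eta}$.

At any later critical step, the two largest clusters merge with probability at least $N^{-m\eta}(L_1/N)^{2m}$. Such a merger multiplies $L_1$ by at least $1+N^{-\eta}$. We divide the values of $L_1$ into geometric intervals with this ratio and sum the waiting times. The mean number of these steps is then at most $CN^{(m+1)\eta+2m(1-d_+)}\le CN^{1/2-\eta}$. This is the first claim of (II).

Averaged over any $N^{(1-\eta)/2}$ consecutive steps, the probability of being critical is therefore $O(N^{-\eta/2})$. By (3), it varies by $O(N^{-\eta/2})$ over those steps, so the bound holds at each step with $t_1\le t\le t_0$. For $t\le t_1$ it follows from $\langle M_2\rangle\le2$. Finally, the probability that $L_1>N^{d_-}$ is $o(1)$ at $t_1$. It exceeds $1/2$ at $t=10$, by (A) with $\alpha=1$ and $k=1/2$. By (3), it equals $1/2+O(N^{-1/2})$ at some step in between. This completes the proof of (II).

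To prove (III), we compare the finite system with the infinite one. Let $\hat P_k$ be the fraction of vertices in clusters larger than $k$. For fixed $k$ and $t$, it converges in probability to the solution of the rate equations [3,4]. In cumulative form these are
$$\dot P_k=J_k[P]\equiv2\sum_{i=1}^k i\,(P_{i-1}^m-P_i^m)\,P_{k-i}^m,\tag{12}$$
with $P_0=1$ and $P_k(0)=0$ for $k\ge1$. The limiting order parameter is $S(t)=\lim_kP_k(t)$ [4], and $t_c=\inf\{t:S(t)>0\}$. By the estimates above, $0<t_c<\infty$.

Suppose that $\sum_kP_k(t)>K^{1-a}$ for a fixed $K$. Then $T_K\le tN$ with probability tending to one. By (A), (C) and Markov's inequality, $L_1\ge cK^{-a}N$ at time $t+CK^{-\sigma}$ with probability bounded away from zero. Since the limit is deterministic, $S(t+CK^{-\sigma})\ge cK^{-a}$. Applying this above and below $t_c$ gives the first two of the following bounds, and (A) alone gives the third in the same way. For $0<\epsilon\le t_c$,
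$$\begin{gathered}S(t_c+\epsilon)\ge c\epsilon^{\beta_0},\qquad \sum_kP_k(t_c-\epsilon)\le C\epsilon^{-(1-a)/\sigma},\\ P_k(t_c-\epsilon)\le C(k\epsilon)^{-1/(2m-1)}.\end{gathered}\tag{13}$$

These bounds imply a cutoff at $k_0=\epsilon^{-1/\sigma}$. For every integer $p\ge1$,
$$P_k(t_c-\epsilon)\le C_p(k_0/k)^p.\tag{14}$$
To see this, let $X$ and $U$ refer to the limiting distribution. By (13),
$$P_k\le Ck_0^{-a}\min\{(k_0/k)^{1/(2m-1)},\,k_0/k\},$$
so $\mathsf EU=\sum_kP_k^m\le Ck_0^{1-ma}$. Let a bar denote truncation at an arbitrary size, and put $Z=\mathsf E\bar X^p$. Equation (12) gives $\dot Z\le C_p\,\mathsf E\bar U^p\,\mathsf EU$. For any large constant $Q$,
$$\mathsf E\bar U^p\le(Qk_0)^{p-1}\mathsf EU+mP_{\lfloor Qk_0\rfloor}^{m-1}Z.$$
Hence $\epsilon\dot Z\le(C_p/Q)Z+C_{p,Q}k_0^p$. For $C_p/Q<p/\sigma$, integration gives $Z\le Ck_0^p$ uniformly in the truncation, and (14) follows.

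Next we show that (12) obeys a comparison principle. Let $V$ and $V'$ be nonincreasing sequences with values in $[0,2]$, and let $0<h\le\delta\le1$. If $V_i\le V'_i+h$ for all $i\le k$, then
$$J_k[V]\le(1+\delta)^{2m}J_k[V']+Ck\Big[h(h/\delta)^{m-1}+(V'_k+h)^{m-1}(V'_k+h-V_k)\Big].\tag{15}$$
Indeed, the weights $w_i=i(V'_{k-i}+h)^m$ increase with $i$, and summation by parts gives
$$\tfrac12J_k[V]\le\sum_{i=1}^k(w_i-w_{i-1})V_{i-1}^m-w_kV_k^m\le\tfrac12J_k[V'+h]+w_k\big[(V'_k+h)^m-V_k^m\big].$$
To bound $J_k[V'+h]$, we treat levels above and below $H=h/\delta$ separately. Put $e=(H+h)^m-H^m\le ChH^{m-1}$. Then $(V'_i+h)^m\le(1+\delta)^mV_i'^m+e$. Likewise, the decrements of $(V'+h)^m$ exceed $(1+\delta)^m$ times those of $V'^m$ by amounts whose sum is at most $e$. Inserting these bounds in (12) proves (15).

Fix $\omega'<\omega$, close to $\omega$, and put $\epsilon=N^{-\omega'}$. We let the steps occur at the times of a Poisson process of rate $N$. This changes the time by less than $\epsilon/4$, except with probability $e^{-cN\epsilon^2}$. Fix a large integer $I$, and let $\epsilon_j=t_cB^{-j}$, with $B$ determined by $\epsilon_I=\epsilon/4$. Thus $B$ is an arbitrarily small power of $N$. We write $\approx$ for equality up to factors $B^{\pm C}$, with $C$ independent of $I$.

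Stage $j\le I$ is the time interval $[t_c-\epsilon_{j-1},t_c-\epsilon_j]$, and stage $I+1$ is $[t_c-\epsilon_I,t_c+\epsilon_I]$. In stage $j$ we use the parameters
$$\begin{gathered}\tau=2\epsilon_{j-1},\qquad K=\lceil B\epsilon_j^{-1/\sigma}\rceil,\qquad \Gamma_k=(k\tau)^{-1/(2m-1)},\\ \delta=\frac\epsilon{B\tau},\qquad h=B^{-m}\delta\,\Gamma_K^{m+1},\qquad \zeta=\frac{\delta N}{2K}.\end{gathered}\tag{16}$$
Here $\delta\le2/B$, $\Gamma_K\le1$ and $\Gamma_K\approx\epsilon_j^{\beta_0}$. From one stage to the next, $h$ grows by a diverging factor, because $(m+1)\beta_0<1$. By (2), $\zeta h\approx N\epsilon^2\epsilon_j^{1/\omega-2}$. Since $\omega\le1/2$, we have $\zeta h\ge N^{1-\omega'/\omega}B^{-C}$. For large $I$, this exceeds any prescribed power of $B$.

We define a fast and a slow version of the limiting solution, $V_k^\pm(t)=\lambda_\pm P_k(t_\pm)$. Here $\lambda_\pm(0)=1$, $t_\pm(0)=0$, and
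$$\dot\lambda_\pm=\pm\delta\lambda_\pm/\tau,\qquad \dot t_\pm=(1\pm C_1\delta)\lambda_\pm^{2m-1},$$
with a large constant $C_1$. Then $\lambda_\pm=1+O(\delta)$ and $t_\pm=t+O(\epsilon/B)$. Since $J_k$ is homogeneous of degree $2m$,
$$\dot V_k^\pm=\pm(\delta/\tau)V_k^\pm+(1\pm C_1\delta)J_k[V^\pm].\tag{17}$$
In each stage, let $h_t$ start at $2h$ and grow at rate $h/\tau$, so that $h_t\le3h$. We claim that, except with a probability smaller than any power of $N$,
$$V_k^--h_t\le\hat P_k\le V_k^++h_t\qquad(k\le K).\tag{18}$$
The upper bound is claimed for stages $j\le I$. The lower bound is claimed for all stages, until the first time $t_*$ at which $\hat P_k>B\Gamma_k$ for some $1\le k\le K$. By (13), $V_k^++3h\le B\Gamma_k$ in stages $j\le I$. The upper bound therefore prevents $t_*$ from occurring before the last stage.

We argue by induction over the stages. Let $D_k$ denote $\hat P_k-V_k^+-h_t$ for the upper bound, and $V_k^--\hat P_k-h_t$ for the lower one. At the end of a stage $j\le I$, (14) with large $p$ gives $V_K^\pm\le h$. By monotonicity in $k$, (18) then holds for all $k$ with $4h$ in place of $h_t$. Since $h$ grows between stages, each stage begins with $D_k\le-h$.

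A step raises $\hat P_k$ by at most $2K/N=\delta/\zeta$. Its mean rate of increase is $J_k[\hat P]$, minus a correction for steps in which both groups select the same cluster, of a size in $(k/2,k]$. Let $q$ be the total selection probability of such clusters, and let $q_{\max}$ be the largest individual one. Since $J_k[\hat P]\ge kq^2$, the correction is at most
$$2kq\,q_{\max}\le\delta J_k[\hat P]+kq_{\max}^2/\delta .$$
Before $t_*$ we have $q_{\max}\le C(k/N)(B\Gamma_k)^{m-1}$. By (16), the last term is then at most $B^C(\zeta h)^{-2}h/\tau=o(h/\tau)$. The correction matters only for the lower bound.

Suppose that $D_i\le0$ for all $i\le K$. We apply (15) with $h_t$ in place of $h$, taking $(V,V')=(\hat P,V^+)$ or $(V^-,\hat P)$. The factors $1+O(\delta)$ from (15), from the correction and from expanding the exponential are absorbed by $C_1$ in (17). The drift of $e^{\zeta D_k}$ is therefore at most $\zeta e^{\zeta D_k}$ times
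$$Ck\Big[h(h/\delta)^{m-1}+(B\Gamma_k)^{m-2}\big(V_k^\pm+h+|D_k|\big)|D_k|\Big]-\frac{\delta V_k^\pm+h/2}\tau .\tag{19}$$
By (16), $k\tau(h/\delta)^{m-1}\le1/B$ and $k\tau(B\Gamma_k)^{m-2}h\le\delta/B^2$. Thus (19) is negative when $|D_k|\le h$. Otherwise $e^{\zeta D_k}\le e^{-\zeta h}$, and the drift is at most $N^Ce^{-\zeta h}$. By optional stopping, the probability that any $D_k$ reaches zero during the stage is at most $N^Ce^{-\zeta h}$. This proves (18).

At time $t_c-\epsilon/4$ we now have $\hat P_K\le4h$. Also $K/N\le h$, because $\zeta h\ge1$. Hence $L_1/N\le4h\approx\epsilon^{(m+1)\beta_0}$, and so $L_1/N\le\epsilon^{2\beta_0}$ for large $I$.

In the last stage there are two possibilities. If $t_*$ occurs, then $\hat P_k>B\Gamma_k$ for some $k\le K$, and $B\Gamma_K\ge c\epsilon^{\beta_0}$ because $1+1/\sigma<2m-1$. If it does not, (13) and (18) give $\hat P_K\ge c\epsilon^{\beta_0}$ at time $t_c+\epsilon/4$. In both cases (A) applies with $\alpha\ge c\epsilon^{\beta_0}$ and $k\alpha^{2m-1}\ge cB/\epsilon$. Returning to discrete steps, we conclude that
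$$L_1(t_c-\epsilon)\le\epsilon^{2\beta_0}N,\qquad L_1(t_c+\epsilon)\ge c\epsilon^{\beta_0}N.\tag{20}$$
The first bound fails with a probability smaller than any power of $N$, and the second with probability $o(1)$.

Since $\beta_0/2<1-d_+<1/(4m)<2\omega\beta_0$, the level $N^{d_+}$ lies between the two bounds in (20). Hence $|t_N-t_c|\le\epsilon$. Moreover, $G_N$ rises by at least $c\epsilon^{\beta_0}$ over an interval of length $2\epsilon$, so its slope is at least $cN^{\omega'(1-\beta_0)}$ somewhere in that interval. This proves (III).

In summary, we have shown that the explosive PT of the minimum rule has two distinct finite-size scales for every $m\ge2$. A sample crosses the transition in polynomially fewer than $N^{1/2}$ steps, while the ensemble needs at least order $N^{1/2}$ steps. The width of the averaged curve thus reflects the scatter of the transition point, and its slope diverges as a power of $N$ although the PT is continuous. The conjectured width exponent $1/2$ is exact for all $m\ge3$. For $m=2$ we have confined it only to $[3/7,1/2]$, and our bound $\beta\le2/9$ is well above the numerical value $\beta\approx0.0555$ [3]. For the product rule we have proved only (I), which gives $\theta\le1/2$, consistent with the measured $0.48(1)$ [5]. Extending (II) to that rule would require a counterpart of (B) in which the two ends of an edge are not selected independently.

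---

[1] D. Achlioptas, R. M. D'Souza, and J. Spencer, Science **323**, 1453 (2009).

[2] E. J. Friedman and A. S. Landsberg, Phys. Rev. Lett. **103**, 255701 (2009).

[3] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. Lett. **105**, 255701 (2010); Phys. Rev. E **89**, 042148 (2014); arXiv:1405.1037.

[4] O. Riordan and L. Warnke, Science **333**, 322 (2011); Ann. Appl. Probab. **22**, 1450 (2012).

[5] Y. S. Cho, S.-W. Kim, J. D. Noh, B. Kahng, and D. Kim, Phys. Rev. E **82**, 042102 (2010).

[6] P. Grassberger, C. Christensen, G. Bizhani, S.-W. Son, and M. Paczuski, Phys. Rev. Lett. **106**, 225701 (2011).

[7] L. Tian and D.-N. Shi, Phys. Lett. A **376**, 286 (2012).

[8] J. Fan, J. Meng, Y. Liu, A. A. Saberi, J. Kurths, and J. Nagler, Nat. Phys. **16**, 455 (2020).

[9] M. Li, J. Wang, and Y. Deng, Phys. Rev. Lett. **130**, 147101 (2023).

[10] B. Hoagland and R. Durrett, arXiv:2305.05837.

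[11] S. Bhamidi, A. Budhiraja, and X. Wang, Probab. Theory Relat. Fields **160**, 733 (2014); O. Riordan and L. Warnke, arXiv:1704.08714; M. Kang and O. Riordan, arXiv:2605.09466.

[12] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[13] L. E. Dubins and L. J. Savage, Proc. Natl. Acad. Sci. U.S.A. **53**, 274 (1965).
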